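\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\wtimes}{\mathbin{\widehat\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\oU}{U}
\DeclareMathOperator{\oH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
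\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Uniqueness of Fourier--Jacobi models]{Uniqueness of archimedean Fourier--Jacobi models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Sun that Fourier--Jacobi models over $\RR$ and $\CC$ are unique. The analysis needed to reduce it to the equal rank theorem of Sun and Zhu consists of the injectivity of the Fourier transform and Laplace's method.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Bessel models and Fourier--Jacobi models underlie many Rankin--Selberg integrals for classical groups, and they are the subject of the local conjectures of Gan, Gross and Prasad \cite{GGP}. Both kinds of models are unique. For $p$-adic fields this follows from \cite{AGRS,Wald,Sun09,GGP}. Over $\RR$ and $\CC$, the basic cases are due to Sun and Zhu \cite{SZ}. From these, Jiang, Sun and Zhu \cite{JSZ} derived the uniqueness of all Bessel models, and Liu and Sun \cite{LS} that of all Fourier--Jacobi models. This note gives a simpler proof of the last result.

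\begin{introtheorem}[Liu--Sun]\label{main}
Let $G$ be one of
\[
\GL_n(\RR),\quad \GL_n(\CC),\quad \oU(p,q),\quad \Sp_{2m}(\CC),\quad \widetilde{\Sp}_{2m}(\RR),
\]
and let $r\geq1$ be at most $n/2$, $\min(p,q)$ or $m$, according to the case. Let $S\subset G$ be an $r$-th Fourier--Jacobi subgroup, with Jacobi quotient $J$ and Whittaker quotient $N_r$. Suppose that $\pi$ and $\sigma$ are irreducible Casselman--Wallach representations of $G$ and $J$, that $\psi$ is a unitary character of $N_r$, and that $\sigma$ and $\psi$ are nondegenerate. Then
\[
\dim\Hom_S(\pi\wtimes\sigma,\psi)\leq1.
\]
\end{introtheorem}

The terms are defined in Sections \ref{sec:FJ} and \ref{sec:prelim}. The group $\Sp_{2m}(\RR)$ is covered by inflation to $\widetilde{\Sp}_{2m}(\RR)$. Here, as in \cite{LS}, the one deep input is the basic case, which we do not reprove.

\begin{introtheorem}[Sun--Zhu {\cite[Theorem C]{SZ}}]\label{basic}
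Let $G$ be as above and let $\omega$ be a smooth oscillator representation. For any two irreducible Casselman--Wallach representations $\pi,\pi'$ of $G$,
\[
\dim\Hom_G(\pi\wtimes\omega\wtimes\pi',\CC)\leq1.
\]
\end{introtheorem}

The plan of applying Theorem \ref{basic} to a parabolically induced $\pi'$ comes from \cite{GGP,JSZ,LS}. In \cite{LS} one induces on the Jacobi group, starting from a generic representation of $\GL_r$, and integrates over $S\backslash G$. That proof uses Schwartz induction, two integration formulas on $S\backslash G$, decay estimates for Whittaker functions, and a theorem of Jacquet and Shalika \cite{JS} on their restrictions to a smaller general linear group. It obtains the irreducibility of $\pi'$ from the Langlands classification and the work of Speh and Vogan \cite{SV}.

Later Chen \cite{Chen}, following a method of Xue \cite{Xue}, induced from characters in general position and proved an equality of multiplicities by Schwartz homology. This says more than Theorem \ref{main} requires, and it has to be combined with a generic irreducibility theorem. For linear groups, Renard \cite{Ren} has proved a precise theorem of that kind by Kazhdan--Lusztig--Vogan theory.

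We also induce from characters, but replace all these tools by two direct arguments.
\begin{enumerate}
\item A Whittaker functional on \emph{any} smooth moderate growth representation of a mirabolic group yields an eigenfunctional for the lower triangular matrices (Proposition \ref{prop:rows}). We integrate one row at a time. A single identity, \eqref{key}, gives both convergence and nonvanishing.
\item Parabolic induction is generically irreducible, for covering groups as well as linear ones (Proposition \ref{prop:irr}). The proof is an application of Laplace's method, and uses neither a classification nor intertwining operators.
\end{enumerate}
Both arguments have classical antecedents. Identities like \eqref{key} are a standard device of Rankin--Selberg theory \cite{JS,JPSS}, and related integrals for principal series are studied in \cite{Jac,LLSS}. Letting the inducing parameter tend to infinity is familiar from the theory of intertwining integrals \cite{Cohn}, \cite[Chapter 10]{Wal}; we apply the idea to the group action itself. The conjugation in Lemma \ref{lem:transfer} is the one used in \cite{LS}. No result proved in \cite{LS} is assumed.

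\section{Fourier--Jacobi subgroups}\label{sec:FJ}

We use the uniform language of \cite{JSZ,LS}. Let $(\KK,\iota)$ be $\RR\times\RR$ or $\CC\times\CC$ with the exchange of factors, $\CC$ with complex conjugation, or $\RR$ or $\CC$ with the identity. The fixed points of $\iota$ form a field $\FF$. For $a\in\KK$, let $|a|$ be the absolute value of the determinant of multiplication by $a$ on the real vector space $\KK$.

Let $E$ be a free $\KK$-module of finite rank with a nondegenerate form $\la\,,\ra$ that is $\KK$-linear in the first variable and satisfies $\la v,u\ra=-\la u,v\ra^\iota$. Let $G$ be the isometry group of $E$, replaced by its metaplectic double cover if $\KK=\RR$. These are the groups of Theorem \ref{main}. Write $Z$ for the kernel of the action of $G$ on $E$. Unipotent groups of isometries lift canonically to $G$.

Fix a flag $X_1\subset\dots\subset X_r=X$ of totally isotropic free submodules, where $X_i$ has basis $x_1,\dots,x_i$. Choose a totally isotropic submodule $Y$ with a basis $y_1,\dots,y_r$ such that $\la x_i,y_j\ra=\delta_{ij}$. Put $E_0=(X\oplus Y)^\perp$, so that $X^\perp=X\oplus E_0$. The stabilizer of $X$ in $G$ is a parabolic subgroup
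\[
P=LG_0\ltimes N_X.
\]
Here $N_X$ is the unipotent radical, $G_0$ is the pointwise stabilizer of $X\oplus Y$, and $L$ is the subgroup that stabilizes $X$ and $Y$ and fixes $E_0$ pointwise. The groups $L$ and $G_0$ commute, and $L\cap G_0=Z$. Restriction to $X$ is a surjection
\begin{equation}\label{res}
P\longrightarrow\GL_r(\KK),\qquad\text{with kernel } P_0=G_0\ltimes N_X.
\end{equation}

Let $N_r\subset\GL_r(\KK)$ be the group of upper triangular unipotent matrices. The $r$-th \emph{Fourier--Jacobi subgroup} $S$ is the inverse image of $N_r$ in $P$, and $N_r$ is its \emph{Whittaker quotient}. A unitary character of $N_r$ has the form $n\mapsto\prod_{i<r}\psi_i(n_{i,i+1})$. It is \emph{nondegenerate} if each $\psi_i$ is nontrivial on every nonzero ideal of $\KK$.

We also have $S=J\ltimes U$. Here $J\subset P_0$ is the subgroup fixing $x_1,\dots,x_r$ and $y_1,\dots,y_{r-1}$, and $U\subset LN_X$ is the unipotent radical of the stabilizer of the flag $X_1\subset\dots\subset X_{r-1}$. The group $J=S/U$ is the \emph{Jacobi quotient}. Representations of the two quotients are regarded as representations of $S$.

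Let us identify $J$ with a Jacobi group. Put $[u,v]=\frac12(\la u,v\ra-\la v,u\ra)\in\FF$. For a submodule $E_1\subset E$, let $\oH(E_1)=\FF\times E_1$ with the product
\[
(t,u)(t',u')=(t+t'+[u,u'],\,u+u').
\]
We write $u$ for $(0,u)$, and $y$ for $y_r$. In $\oH(E)\rtimes G$ one has
\begin{equation}\label{conj}
y^{-1}xy=(2[x,y],\,x)\quad(x\in X),\qquad
y^{-1}gy=([g(y),y],\,g(y)-y)\,g\quad(g\in G).
\end{equation}
For $g\in S$, the vector $g(y)-y$ lies in $X^\perp$. Hence $g\mapsto y^{-1}gy$ induces a homomorphism
\begin{equation}\label{kappa}
J\longrightarrow(\oH(X^\perp)\rtimes P_0)/XN_X=\oH(E_0)\rtimes G_0 .
\end{equation}
It is the identity on $G_0$. An element $n\in J\cap N_X$ is given by $n(y)=y+v+ax_r$, where $v\in E_0$ and $a\in\KK$ are subject only to $a-a^\iota+\la v,v\ra=0$. Its image is $(\frac12(a+a^\iota),v)$. Since $J=G_0\ltimes(J\cap N_X)$, the map \eqref{kappa} is an isomorphism, and we treat it as an identification.

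\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Representations are smooth, Fr\'echet and of moderate growth. The last condition means that for each continuous seminorm $p$ there are a continuous seminorm $p_1$ and an integer $n\geq0$ such that
\[
p(gw)\leq(\|g\|+\|g^{-1}\|)^n\,p_1(w),
\]
with norms taken in an algebraic matrix realization of the group or of the linear group it covers. These properties pass to Hausdorff quotients and to completed projective tensor products $\wtimes$. The symbol $\Hom$ always refers to continuous maps. A representation of a reductive group is \emph{Casselman--Wallach} if it is moreover admissible and of finite length \cite[Chapter 11]{Wal}.

\subsection{Parabolic induction}\label{sec:ind}

In this subsection $G$ may be any finite cover of the group of real points of a connected reductive group. Let $Q=MN$ be a parabolic subgroup, and let $K$ be the maximal compact subgroup attached to a Cartan involution preserving $M$. Then $G=KQ$ and $K_M:=K\cap Q=K\cap M$. Put $\delta(q)=|\det\Ad(q)|_{\mathfrak n}|$.

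Let $\rho$ be a Casselman--Wallach representation of $M$, inflated to $Q$. Denote by $\Ind\rho$ the space of smooth functions $f\colon G\to\rho$ with $f(gq)=\rho(q)^{-1}f(g)$. It is a Casselman--Wallach representation of $G$ under left translation. We write $\chi\rho$ for the twist of $\rho$ by a character $\chi$. The following is the easy half of Frobenius reciprocity.

\begin{lemma}\label{lem:frob}
For every representation $\Pi$ of $G$ there is a linear injection
\[
\Hom_Q(\Pi\wtimes\rho,\CC)\hookrightarrow\Hom_G(\Pi\wtimes\Ind(\delta\rho),\CC).
\]
\end{lemma}

\begin{proof}
Let $\ell$ belong to the left side. For $u\in\Pi$ and $f\in\Ind(\delta\rho)$, the function $h(g)=\ell(g^{-1}u\otimes f(g))$ satisfies $h(gq)=\delta(q)^{-1}h(g)$. Integration over $K$ is $G$-invariant on such functions, so $(u,f)\mapsto\int_Kh$ is an invariant continuous bilinear form. Suppose this form is zero. Multiplying $f$ by arbitrary elements of $C^\infty(G/Q)$, we get $h(1)=0$. Since $f(1)$ can be any vector of $\rho$, it follows that $\ell=0$.
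\end{proof}

\subsection{Oscillator representations}\label{sec:osc}

Return to the groups of Section \ref{sec:FJ}, and let $\psi_\FF$ be a nontrivial unitary character of $\FF$. A \emph{smooth oscillator representation} is a representation $\omega$ of $\oH(E)\rtimes G$ whose restriction to $\oH(E)$ is the space of smooth vectors of the irreducible unitary representation with central character $\psi_\FF$. It exists, and is unique up to a character of $G$ \cite{MVW,Ku}.

An irreducible Casselman--Wallach representation of the Jacobi group $\oH(E)\rtimes G$ is \emph{nondegenerate} if $\FF$ acts by a nontrivial character, which is then unitary. Those on which $\FF$ acts by $\psi_\FF$ are exactly the representations $\omega\wtimes\pi'$, with $\pi'$ an irreducible Casselman--Wallach representation of $G$; see \cite[Theorem A and the discussion following it]{Sun12}. Thus Theorem \ref{basic} restates \cite[Theorem C]{SZ}. If $\KK=\RR$, note that $\omega$ is genuine, so the space in Theorem \ref{basic} vanishes unless exactly one of $\pi,\pi'$ is genuine. We may take that one to be $\pi'$, and then $\pi$ and $\omega\wtimes\pi'$ descend to the linear groups treated in \cite{SZ}.

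We recall the mixed Schr\"odinger model \cite[Chapter 2]{MVW}. It realizes $\omega$ on the Schwartz functions from $Y$ to the smooth Heisenberg representation $\omega_0$ of $\oH(E_0)$. The group $\oH(E_0)$ acts on the values, $Y$ acts by translations, and $x\in X$ acts by multiplication by $\psi_\FF(2[\,\cdot\,,x])$. Evaluation at $0$ is a surjection
\[
\ev\colon\omega\longrightarrow\omega_0,
\]
whose kernel is the closed span of the vectors $\omega(x)\phi-\phi$ with $x\in X$. Therefore $\oH(X^\perp)\rtimes P$ acts on $\omega_0$, with $X$ acting trivially, and $\ev$ is equivariant. Under $\oH(E_0)\rtimes G_0$, the space $\omega_0$ is a smooth oscillator representation.

The group $LN_X$ centralizes $\oH(X^\perp)/X=\oH(E_0)$. By Schur's lemma it acts on $\omega_0$ through a character $\eta$. This character is trivial on the unipotent subgroups of $LN_X$, since their Lie algebras lie in the derived algebra. If $\KK=\RR$, it is nontrivial on $Z$.

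\section{Reduction to the basic case}

Let $\pi,\sigma,\psi$ be as in Theorem \ref{main}, and let $\psi_\FF$ be the character by which $\FF\subset J$ acts on $\sigma$. With $\omega$ and $\omega_0$ as in Section \ref{sec:osc}, we may write
\[
\sigma=\omega_0\wtimes\pi_0,
\]
where $\pi_0$ is an irreducible Casselman--Wallach representation of $G_0$. Choose $\epsilon\in\{0,1\}$ so that $Z$ acts on $\pi_0$ by $\eta^\epsilon$. Extend $\pi_0$ to $\oH(E)\rtimes P$ by letting $LN_X$ act by $\eta^\epsilon$ and $\oH(E)$ act trivially. Letting $\oH(E)$ act trivially on $\pi$ as well, we obtain a representation
\[
\cV=\pi\wtimes\omega\wtimes\pi_0
\]
of $\oH(E)\rtimes P$, and in particular of $X\rtimes P$.

The subgroup $P_0$ commutes with $X$ and is normal in $X\rtimes P$. By \eqref{res}, the quotient is the mirabolic group
\[
R=\left\{\begin{pmatrix}g&x\\0&1\end{pmatrix}:\ g\in\GL_r(\KK),\ x\in X=\KK^r\right\}.
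\]
The group $X\rtimes S$ is the inverse image of $N_{r+1}=X\rtimes N_r\subset R$. Define a character of $N_{r+1}$ by
\[
\theta(xn)=\psi_\FF(2[x,y])\,\psi(n),\qquad x\in X,\ n\in N_r.
\]
Its last component is $\psi_r(a)=\psi_\FF(a+a^\iota)$, so $\theta$ is nondegenerate. Let $V$ be the largest Hausdorff quotient of $\cV$ on which $P_0$ acts trivially. It is a representation of $R$.

\begin{lemma}\label{lem:transfer}
There is a linear injection $\Hom_S(\pi\wtimes\sigma,\psi)\hookrightarrow\Hom_{N_{r+1}}(V,\theta)$.
\end{lemma}

\begin{proof}
Consider the map
\[
e=(\ev\otimes1)\circ y^{-1}\colon\ \omega\wtimes\pi_0\longrightarrow\omega_0\wtimes\pi_0 .
\]
It has dense image, and $e\circ g=(y^{-1}gy)\circ e$ for $g\in X\rtimes S$. We read off the action of $y^{-1}gy$ on $\omega_0\wtimes\pi_0$ from \eqref{conj}.
\begin{itemize}
\item For $g\in J$ it is $\sigma(g)$, by the identification \eqref{kappa}.
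\item For $g\in U$ we have $g(y)-y\in X_{r-1}$ and $[g(y),y]=0$. So $y^{-1}gy\in XU$, which acts trivially.
\item For $g=x\in X$ it is the scalar $\psi_\FF(2[x,y])$.
\end{itemize}
Hence $\mu\mapsto\mu\circ(1\otimes e)$ injects $\Hom_S(\pi\wtimes\sigma,\psi)$ into $\Hom_{X\rtimes S}(\cV,\theta)$. The latter space equals $\Hom_{N_{r+1}}(V,\theta)$.
\end{proof}

Let $B\subset\GL_r(\KK)\subset R$ be the group of \emph{lower} triangular matrices. For $s\in\RR^r$, put $\chi_s(b)=\prod_i|b_{ii}|^{s_i}$. The next two propositions are proved in Sections \ref{sec:rows} and \ref{sec:irr}.

\begin{proposition}\label{prop:rows}
Let $V$ be any representation of $R$, let $\theta$ be a nondegenerate unitary character of $N_{r+1}$, and let $F$ be a finite dimensional subspace of $\Hom_{N_{r+1}}(V,\theta)$. For all $s$ in some nonempty open subset of $\RR^r$, there is a linear injection
\[
F\hookrightarrow\Hom_B(V,\chi_s^{-1}).
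\]
\end{proposition}

\begin{proposition}\label{prop:irr}
In the setting of Section \ref{sec:ind}, assume that $\rho$ is irreducible. Let $\cX$ be a linear subspace of the real vector space of positive characters of $Q$, with $\delta\in\cX$. Then $\Ind(\chi\rho)$ is irreducible for almost every $\chi\in\cX$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q$ be the inverse image of $B$ under \eqref{res}. It is a parabolic subgroup of $G$, and $\pi_0|_Q$ is inflated from an irreducible Casselman--Wallach representation of its Levi quotient.

Regard the $\chi_s$ as characters of $Q$. Then $\delta$ is one of them. Indeed, if $\KK$ is a field, every positive character of $Q$ is some $\chi_s$. If $G=\GL_n(\FF)$, then $Q$ has the symmetric type $(1^r,n-2r,1^r)$, and $\delta=\chi_s$ with $s_i=n-2r+2i-1$. By Proposition \ref{prop:irr}, the representation
\[
I_s=\Ind(\chi_s\delta\pi_0)
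\]
is therefore irreducible for almost every $s\in\RR^r$.

Let $F$ be a finite dimensional subspace of $\Hom_S(\pi\wtimes\sigma,\psi)$. By Lemma \ref{lem:transfer}, Proposition \ref{prop:rows} and Lemma \ref{lem:frob}, for all $s$ in a nonempty open set we have
\[
F\hookrightarrow\Hom_B(V,\chi_s^{-1})=\Hom_Q(\pi\wtimes\omega\wtimes\chi_s\pi_0,\CC)\hookrightarrow\Hom_G(\pi\wtimes\omega\wtimes I_s,\CC).
\]
Choose such an $s$ with $I_s$ irreducible. Theorem \ref{basic} gives $\dim F\leq1$.
\end{proof}

\section{Proof of Proposition \ref{prop:rows}}\label{sec:rows}

Write $\theta(n)=\prod_{i=1}^r\psi_i(n_{i,i+1})$. For $0\leq j\leq r$, let $B_j$ be the lower triangular subgroup of $\GL_j(\KK)$, placed in the upper left corner of $R$. Let $U_j\subset N_{r+1}$ consist of the matrices whose upper left $(j+1)\times(j+1)$ block is the identity. Thus
\[
(B_0,U_0)=(1,N_{r+1}),\qquad(B_r,U_r)=(B,1).
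\]
Conjugation by $\GL_j(\KK)$ preserves $U_j$ and $\theta|_{U_j}$.

For $s\in\RR^j$, define $\chi_s$ on $B_j$ as before. For a continuous seminorm $p$ on $V$, let $W_j(s,p)$ be the space of linear functionals $\ell$ on $V$ that are bounded by a multiple of $p$ and satisfy
\[
\ell(buw)=\chi_s(b)^{-1}\theta(u)\,\ell(w),\qquad b\in B_j,\ u\in U_j,\ w\in V.
\]
Let $j\geq1$. For a row vector $v\in\KK^j$ with $v_j$ invertible, let $g_v\in B_j$ be the identity matrix with its last row replaced by $v$. The remaining vectors $v$ form a null set.

\begin{lemma}\label{lem:row}
Given $1\leq j\leq r$ and $p$, there are a real number $c$ and a continuous seminorm $p'$ with the following property. For all $s\in\RR^{j-1}$, $t\in[c,c+1]$ and $\ell\in W_{j-1}(s,p)$, the integral
\[
\ell'(w)=\int_{\KK^j}\ell(g_vw)\,|v_j|^t\rd v
\]
converges absolutely, and $\ell\mapsto\ell'$ is a linear injection
\[
W_{j-1}(s,p)\hookrightarrow W_j(s',p'),\qquad s'=(s_1+1,\dots,s_{j-1}+1,\,t+1).
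\]
\end{lemma}

\begin{proof}
For a column vector $z\in\KK^j$, let $n(z)\in U_{j-1}$ be the identity matrix with $z$ inserted above the diagonal in column $j+1$. Then $g_vn(z)=n(g_vz)g_v$, and the last entry of $g_vz$ is $vz$. Hence
\begin{equation}\label{key}
\ell(g_v\,n(z)\,w)=\psi_j(vz)\,\ell(g_vw).
\end{equation}
As $\theta$ is nondegenerate, the functions $v\mapsto\psi_j(vz)$ are all the unitary characters of $\KK^j$.

\emph{Convergence.} Differentiate \eqref{key} repeatedly at $z=0$. For each polynomial $A$ on the real vector space $\KK^j$, this gives a continuous operator $D_A$ on $V$, independent of $\ell$, such that
\[
A(v)\,\ell(g_vw)=\ell(g_vD_Aw).
\]
As a real matrix, $g_v$ has polynomial entries and determinant $\pm|v_j|$. By Cramer's rule and moderate growth, there are a positive polynomial $A_1$, a number $c$ and a continuous seminorm $p_1$ with
\[
p(g_vw)\leq A_1(v)\,|v_j|^{-c}\,p_1(w).
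\]
Choose a positive polynomial $A$ such that $(1+|v_j|)A_1(v)/A(v)$ is integrable. If $|\ell|\leq Cp$ and $t\in[c,c+1]$, then
\[
|\ell(g_vw)|\,|v_j|^t\leq C\,\frac{(1+|v_j|)A_1(v)}{A(v)}\,p_1(D_Aw).
\]
So the integral converges, and $\ell'$ is bounded by a multiple of $p'=p_1\circ D_A$.

\emph{Equivariance.} Since $g_v$ preserves $U_j\subset U_{j-1}$ and $\theta|_{U_j}$, the functional $\ell'$ transforms by $\theta$ under $U_j$. Let $b\in B_j$ have upper left block $b'\in B_{j-1}$. Then $g_vb=b'g_{vb}$ and $(vb)_j=v_jb_{jj}$. The substitution $v\mapsto vb^{-1}$ gives
\[
\ell'(bw)=\chi_s(b')^{-1}\,|b_{jj}|^{-t}\,|\det b|^{-1}\,\ell'(w)=\chi_{s'}(b)^{-1}\ell'(w).
\]

\emph{Injectivity.} By \eqref{key}, the function $z\mapsto\ell'(n(z)w)$ is the Fourier transform of the integrable function $v\mapsto\ell(g_vw)|v_j|^t$. If $\ell'=0$, the latter vanishes almost everywhere. It is continuous at $v=(0,\dots,0,1)$, where its value is $\ell(w)$. Hence $\ell=0$.
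\end{proof}

Since $F$ is finite dimensional, it lies in $W_0(\emptyset,p)$ for some $p$. Apply the lemma for $j=1,\dots,r$, each time to the seminorm produced by the previous step. We obtain numbers $c_1,\dots,c_r$ and, for all $t_j\in[c_j,c_j+1]$, an injection $F\hookrightarrow\Hom_B(V,\chi_s^{-1})$ with $s_j=t_j+r-j+1$. These $s$ fill a cube in $\RR^r$, and Proposition \ref{prop:rows} follows.

\section{Proof of Proposition \ref{prop:irr}}\label{sec:irr}

We use the notation of Section \ref{sec:ind}. Restriction to $K$ identifies all the spaces $\Ind(\chi\rho)$ with one representation $\cI$ of $K$. Write $f_\chi$ for the function on $G$ corresponding to $f\in\cI$, so that
\[
f_\chi(kq)=\chi(q)^{-1}\rho(q)^{-1}f(k).
\]
Let $\cI^\vee$ be the analogous space for the contragredient of $\rho$. It is paired with $\cI$ by integration over $K$.

For a finite set $\Gamma$ of $K$-types, let $\cI_\Gamma$ be the sum of the corresponding isotypic components. It is finite dimensional, and its dual is the sum $\cI^\vee_\Gamma$ of the dual isotypic components of $\cI^\vee$. For $g\in G$, let $T_\chi(g)\in\End(\cI_\Gamma)$ be the action of $g^{-1}$ in $\Ind(\chi\rho)$ followed by the projection to $\cI_\Gamma$. As a bilinear form on $\cI_\Gamma\times\cI_\Gamma^\vee$, it is
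\[
T_\chi(g)(f,f')=\int_K\la f_\chi(gk),f'(k)\ra\rd k,
\]
which is real analytic in $\chi$.

\begin{lemma}\label{lem:span}
For almost every $\chi\in\cX$, the operators $T_\chi(g)$, $g\in G$, span $\End(\cI_\Gamma)$.
\end{lemma}

\begin{proof}
For $k_1,k_2\in K$ and $m\in M$, consider the bilinear form
\begin{equation}\label{forms}
(f,f')\longmapsto\la\rho(m)^{-1}f(k_1),f'(k_2)\ra .
\end{equation}
These forms span $\End(\cI_\Gamma)$. Indeed, suppose they all annihilate $\sum_if_i\otimes f_i'$. For each $k_1,k_2$, the tensor of $K_M$-finite vectors $\sum_if_i(k_1)\otimes f_i'(k_2)$ then has zero matrix coefficient on $M$. As $\rho$ is irreducible, this tensor is zero, by Schur's lemma and the Jacobson density theorem. So $\sum_if_i\otimes f_i'=0$.

We show that each form \eqref{forms} is a limit of multiples of $T_{\delta^{-t}}(g)$, for a fixed $g$, as $t\to+\infty$. Put $d=\dim N$, and give $\bigwedge^d\mathfrak g$ the $K$-invariant inner product defined by the Cartan involution. Let $\xi$ be a unit vector in the line $\bigwedge^d\mathfrak n$. The stabilizer of this line is $Q$, and $q\xi=\pm\delta(q)\xi$. Writing $f_1$ for $f_\chi$ with $\chi$ trivial, we get
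\begin{equation}\label{power}
f_{\delta^{-t}}(g)=\|g\xi\|^t\,f_1(g).
\end{equation}

Choose $H$ in the Lie algebra of the split center of $M$, with positive eigenvalues on $\mathfrak n$. It acts on $\bigwedge^d\mathfrak g$ as a self-adjoint operator that commutes with $M$, and its top eigenspace is $\RR\xi$. Given $m\in M$, put $a=m\exp(\tau H)$. This element preserves $\RR\xi$ and $\xi^\perp$. Fix $\tau$ so large that the operator norm of $a$ on $\xi^\perp$ is smaller than $\|a\xi\|$. Then the function $k\mapsto\|ak\xi\|$ on $K/K_M$ attains its maximum only at the base point. Hence the probability measures
\[
C_t^{-1}\,\|ak\xi\|^t\rd k,\qquad C_t=\int_K\|ak\xi\|^t\rd k,
\]
on $K/K_M$ converge to the Dirac measure at that point.

Take $g=k_1ak_2^{-1}$. The function $k\mapsto\la f_1(k_1ak),f'(k_2k)\ra$ is continuous on $K/K_M$. By \eqref{power},
\[
C_t^{-1}\,T_{\delta^{-t}}(g)(f,f')=C_t^{-1}\int_K\|ak\xi\|^t\,\la f_1(k_1ak),f'(k_2k)\ra\rd k
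\ \longrightarrow\ \la\rho(a)^{-1}f(k_1),f'(k_2)\ra .
\]
The central element $\exp(\tau H)$ acts on $\rho$ by a nonzero scalar, so the limit is a nonzero multiple of \eqref{forms}.

Now choose a basis of $\End(\cI_\Gamma)$ among the forms \eqref{forms}, and let $g_1,\dots,g_n$ be the corresponding elements of $G$. The determinant of $T_\chi(g_1),\dots,T_\chi(g_n)$ in this basis is a real analytic function on $\cX$. It is nonzero at $\chi=\delta^{-t}$ for large $t$, so its zero set has measure zero.
\end{proof}

There are only countably many $\Gamma$, so almost every $\chi$ satisfies the conclusion of Lemma \ref{lem:span} for all of them. Fix such a $\chi$, and let $W$ be a nonzero closed invariant subspace of $\Ind(\chi\rho)$. It is stable under the isotypic projections. Thus, for all sufficiently large $\Gamma$, the space $W\cap\cI_\Gamma$ is nonzero and stable under every $T_\chi(g)$, and so equals $\cI_\Gamma$. Then $W$ contains all $K$-finite vectors, and $W=\Ind(\chi\rho)$. This proves Proposition \ref{prop:irr}, and completes the proof of Theorem \ref{main}.

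\end{document}
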